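# A Short Proof for the Adversarial Stackelberg Value in Mean-Payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Gentilini and Raskin proved that the adversarial Stackelberg value of a two-player mean-payoff game is computable and that its threshold problem is in NP. We give a short, self-contained proof of this result and of their characterization of the value by witnesses. The proof rests on a certificate made of one set of vertices and one memoryless strategy. Once these two objects are fixed, all remaining conditions are linear, and both algorithms follow directly. The certificate also shows that the value has polynomial bit-size and can be computed in polynomial time with an NP oracle.

## 1 Introduction

We consider games of infinite duration on a finite graph, in which each of two players maximizes the long-run average of their own edge weights. Player 0, the leader, commits to a strategy. Player 1, the follower, answers with a best or nearly best response. The *adversarial Stackelberg value* $\mathsf{ASV}(v)$ measures what the leader can guarantee from vertex $v$ when she has no say in which of these responses is used.

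Filiot, Gentilini and Raskin [6] introduced this value and proved the following (Theorems 5, 7 and 12 of the arXiv version).

- The inequality $\mathsf{ASV}(v)>c$ holds exactly when some play is a *witness* for it.
- The inequality can be decided in NP.
- The value is effectively definable in $\langle\mathbb R,+,\le\rangle$, and hence computable.

Their proof uses the determinacy of multi-dimensional mean-payoff games, memoryless strategies for these games, and an exchange of $\limsup$ and $\liminf$ objectives, all from [11]. It also uses the operator $F_{\min}$ of [4]. For NP membership, it shrinks witnesses to two cycles by Carathéodory's theorem. For computability, it combines the Pareto-curve algorithm of [2] with an extended game on $V\times 2^V$.

**Main contributions.** We prove the three statements in full (Theorems 3, 5 and 6) without importing any of these tools. The only outside results needed are polynomial-time linear programming and quantifier elimination for $\langle\mathbb R,+,\le\rangle$.

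In [6], Pareto curves determine which vertices a witness must avoid for each pair of payoffs, and the extended game records which vertices it has visited. We instead fix a set $U$ in which the play will stay, together with one memoryless punishing strategy $\tau$ on $U$. There are finitely many pairs $(U,\tau)$, and this family does not depend on the payoffs. For each pair, it remains only to compare the circulations of two graphs. Guessing the pair gives the NP algorithm, and taking a disjunction over all pairs gives the formula for the value.

The appendix adds a bound on the denominator of the value (Proposition 7), which the three theorems do not need. We do not treat the discounted-sum results of [6].

**Closely related work.** Witnesses, the strategy that follows a play and punishes deviations, and the first implication in Theorem 3 come from [6]. Balachander, Guha and Raskin [1] later showed that finite memory suffices to exceed a threshold. They also computed a robust variant of the value in exponential time by linear programming.

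Our two lemmas are known in substance, and we prove both from scratch. Lemma 1 is the usual link between mean-payoffs and circulations; see [4, 10, 11]. Lemma 2 is a case of Kopczyński's theorem on concave conditions [8], and its proof is the edge induction found there and in the work of Gimbert and Zielonka [7]. Ummels and Wojtczak [10] combine guessed memoryless punishments with linear programming for Nash equilibria. A polyhedral bound on bit-size, in the spirit of our appendix, appears in [3] for subgame-perfect equilibria. Our contribution is the certificate and the resulting short derivation of all three statements.

**Structure of the paper.** Sect. 2 gives the definitions. Sect. 3 proves the two lemmas, the characterization and its two algorithmic consequences.

## 2 Preliminaries and notations

**Arenas and plays.** An *arena* $\mathcal A=(V,E,\langle V_0,V_1\rangle,w_0,w_1)$ is a finite directed graph without dead ends. Player $i$ owns the vertices of $V_i$, and $w_0,w_1:E\to\mathbb Z$ are weights written in binary. We put $w=(w_0,w_1)$. For a finite path $h$, we write $|h|$ for its number of edges and $w(h)$ for its total weight. An SCC is a maximal strongly connected subgraph.

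A *play* is an infinite path $\pi$, and $\pi_{\le k}$ is its prefix with $k$ edges. Let

$$\underline{\mathsf{MP}}_i(\pi)=\liminf_{k\to\infty}\frac{w_i(\pi_{\le k})}{k},\qquad \overline{\mathsf{MP}}_i(\pi)=\limsup_{k\to\infty}\frac{w_i(\pi_{\le k})}{k}.$$

The payoff of Player $i$ is $\underline{\mathsf{MP}}_i$. Both quantities are *prefix independent*: adding or removing a finite prefix does not change them.

**Strategies.** A strategy $\sigma_i$ of Player $i$ assigns a successor to each finite path ending in $V_i$. It is *memoryless* if the choice depends only on the last vertex. We write $\mathsf{Out}_v(\sigma_i)$ for the set of plays from $v$ compatible with $\sigma_i$, and $\mathsf{Out}_v(\sigma_0,\sigma_1)$ for the play from $v$ compatible with both strategies. Player 1 *forces* a set of plays $\mathcal O$ from $v$ if $\mathsf{Out}_v(\sigma_1)\subseteq\mathcal O$ for some $\sigma_1$.

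**Best responses and the adversarial value.** Let $s_u(\sigma_0)$ be the supremum of $\underline{\mathsf{MP}}_1$ on $\mathsf{Out}_u(\sigma_0)$. For $\epsilon\ge0$, the set $\mathsf{BR}^\epsilon_1(\sigma_0)$ of *$\epsilon$-best responses* consists of the strategies $\sigma_1$ such that $\underline{\mathsf{MP}}_1(\mathsf{Out}_u(\sigma_0,\sigma_1))\ge s_u(\sigma_0)-\epsilon$ for all $u\in V$. As in [6],

$$\mathsf{ASV}(\sigma_0)(v)=\sup_{\epsilon\ge0\,:\,\mathsf{BR}_1^\epsilon(\sigma_0)\ne\varnothing}\ \ \inf_{\sigma_1\in\mathsf{BR}_1^\epsilon(\sigma_0)}\underline{\mathsf{MP}}_0(\mathsf{Out}_v(\sigma_0,\sigma_1)),\qquad \mathsf{ASV}(v)=\sup_{\sigma_0}\mathsf{ASV}(\sigma_0)(v).$$

Player 1 can choose his behaviour separately for each initial vertex. This gives the following fact.

> **(BR)** The set $\mathsf{BR}^\epsilon_1(\sigma_0)$ is nonempty if $\epsilon>0$. Whenever it is nonempty, its members produce from $v$ exactly the plays $\pi\in\mathsf{Out}_v(\sigma_0)$ with $\underline{\mathsf{MP}}_1(\pi)\ge s_v(\sigma_0)-\epsilon$.

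**Linear arithmetic.** Rational linear programs can be solved exactly in polynomial time [9]. The first-order theory $\langle\mathbb R,+,\le\rangle$, with rational coefficients, has effective quantifier elimination [5].

## 3 Adversarial Stackelberg value for mean-payoff games

**Mean-payoffs induced by circulations.** Let $H$ be a subgraph of $\mathcal A$ and let $S$ be an SCC of $H$. A *circulation* of $S$ is a nonnegative function $f$ on the edges of $S$, of total sum $1$, whose inflow equals its outflow at every vertex. Define

$$P(S)=\Big\{\sum_e f(e)\,w(e)\ \Big|\ f\text{ is a circulation of }S\Big\},\qquad P(H)=\bigcup_{S\text{ an SCC of }H}P(S).$$

These are compact subsets of $\mathbb R^2$.

**Lemma 1.**

*(a) For every play $\pi$ of $H$, some $(x,y)\in P(H)$ satisfies $x=\underline{\mathsf{MP}}_0(\pi)$ and $y\ge\underline{\mathsf{MP}}_1(\pi)$.*

*(b) If $z\in P(S)$, then from every vertex that reaches $S$ in $H$ there is a play $\pi$ of $H$ with $w(\pi_{\le k})/k\to z$.*

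*Proof.* (a) After removing a prefix, $\pi$ stays in one SCC. Let $f_k(e)$ be the frequency of $e$ among its first $k$ edges. At each vertex, the inflow and outflow of $f_k$ differ by at most $1/k$. Choose a subsequence along which $w_0(\pi_{\le k})/k$ tends to $\underline{\mathsf{MP}}_0(\pi)$ and $f_k$ converges. The limit is a circulation that gives the required point.

(b) Let $f$ be a circulation giving $z$. Repeatedly subtract the largest possible multiple of a simple cycle in its support. This writes $f=\sum_\gamma\lambda_\gamma\mathbf 1_\gamma$, where the $\gamma$ are simple cycles and $\lambda_\gamma\ge0$. In particular, $\sum_\gamma\lambda_\gamma|\gamma|=1$ and $\sum_\gamma\lambda_\gamma w(\gamma)=z$.

Fix a closed path through all vertices of $S$. Let $b_j$ be this path with $\lfloor j\lambda_\gamma\rfloor$ turns around each $\gamma$ inserted. Then $|b_j|=j+O(1)$ and $w(b_j)=|b_j|z+O(1)$. A prefix of $b_1b_2b_3\cdots$ with $k$ edges consists of $O(\sqrt k)$ complete blocks and $O(\sqrt k)$ further edges, so its weight is $kz+O(\sqrt k)$. Finally, prepend a path from the given vertex. ∎

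**Memoryless punishment.** For $c,d\in\mathbb R$, let

$$\mathcal B(c,d)=\{\underline{\mathsf{MP}}_0\le c\ \wedge\ \underline{\mathsf{MP}}_1\ge d\},\qquad \mathcal O(c,d)=\{\overline{\mathsf{MP}}_0\le c\ \wedge\ \underline{\mathsf{MP}}_1\ge d\}.$$

Thus $\mathcal O(c,d)\subseteq\mathcal B(c,d)$. A play belongs to $\mathcal O(c,d)$ if and only if, for each $\delta>0$, there is a constant $K$ such that all its prefixes $h$ satisfy

$$w_0(h)\le(c+\delta)|h|+K\qquad\text{and}\qquad w_1(h)\ge(d-\delta)|h|-K.\tag{1}$$

Every finite path trivially has this property.

**Lemma 2.** *Suppose that Player 1 cannot force $\mathcal O=\mathcal O(c,d)$ from any vertex of an arena $\mathcal A$. Then Player 0 has a memoryless strategy $\tau$ such that no play compatible with $\tau$, from any vertex, belongs to $\mathcal O$.*

*Proof.* We use induction on the number of edges. If Player 0 never has a choice, then Player 1 can force any given play, so no play belongs to $\mathcal O$.

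Otherwise, take $u\in V_0$ with at least two outgoing edges and split these edges into nonempty sets $E_1,E_2$. Let $\mathcal A_j$ be the arena that keeps only $E_j$ at $u$. By induction, it suffices to show that $\mathcal A_1$ or $\mathcal A_2$ satisfies the hypothesis.

Suppose instead that, for $j=1,2$, a strategy $\sigma^j$ of Player 1 forces $\mathcal O$ in $\mathcal A_j$ from some vertex. Some resulting play visits $u$, since otherwise $\sigma^j$ would force $\mathcal O$ in $\mathcal A$ too. By prefix independence, we may therefore assume that $\sigma^j$ forces $\mathcal O$ in $\mathcal A_j$ from $u$.

Now play in $\mathcal A$ from $u$. The visits to $u$ cut the play into pieces, possibly with an infinite last piece. A piece has *type* $j$ if its first edge is in $E_j$, and it then lies in $\mathcal A_j$. Let $\pi^j$ be the concatenation of the pieces of type $j$. During such a piece, Player 1 applies $\sigma^j$ to the part of $\pi^j$ built so far. He knows the type whenever he has to move, because $u\in V_0$.

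Each $\pi^j$ is then finite or belongs to $\mathcal O$. So for each $\delta>0$, some $K$ makes (1) true for all prefixes of $\pi^1$ and $\pi^2$. The edges of any prefix of the actual play split into a prefix of $\pi^1$ and a prefix of $\pi^2$. Adding their inequalities gives (1) with constant $2K$. Hence Player 1 forces $\mathcal O$ in $\mathcal A$ from $u$, a contradiction. ∎

**Witnesses and certificates for the ASV.** Following [6], a vertex is *$(c,d)$-bad* if Player 1 can force $\mathcal B(c,d)$ from it. A *witness* for $\mathsf{ASV}(v)>c$ is a play $\pi$ from $v$ that has $\underline{\mathsf{MP}}_0(\pi)>c$ and visits no $(c,\underline{\mathsf{MP}}_1(\pi))$-bad vertex.

A *plan* for $v$ is a pair $(U,\tau)$ such that:

- $v\in U\subseteq V$, and every vertex of $U$ is reachable from $v$ inside $U$;
- all successors of the vertices of $U\cap V_1$ belong to $U$;
- $\tau$ selects a successor in $U$ for each vertex of $U\cap V_0$.

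Let $\mathcal A_U$ be the arena induced by $U$. Let $\mathcal A_{U,\tau}$ be its subgraph in which Player 0 keeps only the edges selected by $\tau$. With $\max\varnothing=-\infty$, put

$$D_c(U,\tau)=\max\{y'\mid (x',y')\in P(\mathcal A_{U,\tau}),\ x'\le c\}.$$

This number bounds what the follower can earn against $\tau$ while holding the leader to at most $c$. The plan is a *certificate* for $\mathsf{ASV}(v)>c$ if

$$\text{some }(x,y)\in P(\mathcal A_U)\text{ satisfies } x>c\text{ and }y>D_c(U,\tau).\tag{2}$$

**Theorem 3.** *For every arena, vertex $v$ and $c\in\mathbb R$, the following are equivalent:*

1. *$\mathsf{ASV}(v)>c$;*
2. *there is a witness for $\mathsf{ASV}(v)>c$;*
3. *there is a certificate for $\mathsf{ASV}(v)>c$.*

*Proof. From 1 to 2.* Choose $\sigma_0$ and $\epsilon$ such that $\mathsf{BR}_1^\epsilon(\sigma_0)$ is nonempty and all its members give Player 0 more than $c$ from $v$. Let $\pi$ be the outcome of one of them, and let $d=\underline{\mathsf{MP}}_1(\pi)$.

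By (BR), every play of $\mathsf{Out}_v(\sigma_0)$ with $\underline{\mathsf{MP}}_1\ge d$ is the outcome of an $\epsilon$-best response. So $\mathsf{Out}_v(\sigma_0)$ is disjoint from $\mathcal B(c,d)$. If $\pi$ visited a $(c,d)$-bad vertex, Player 1 could follow $\pi$ to that vertex and then force $\mathcal B(c,d)$, contradicting this disjointness. Hence $\pi$ is a witness.

*From 2 to 3.* Let $\pi$ be a witness and let $d=\underline{\mathsf{MP}}_1(\pi)$. Below, bad means $(c,d)$-bad. Let $U$ be the set of vertices reachable from $v$ by paths with no bad vertex. The play $\pi$ stays in $U$.

A vertex of Player 1 with a bad successor is bad, and so is a vertex of Player 0 whose successors are all bad. Therefore $\mathcal A_U$ has no dead end, and every edge leaving $U$ goes from a vertex of Player 0 to a bad vertex.

Player 1 cannot force $\mathcal O(c,d)$ in $\mathcal A_U$ from any $u\in U$. Otherwise he would force $\mathcal B(c,d)$ in $\mathcal A$ from $u$, making $u$ bad: he would use that strategy inside $U$, and switch to one forcing $\mathcal B(c,d)$ as soon as the play leaves $U$.

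Lemma 2, applied to $\mathcal A_U$, now gives a plan $(U,\tau)$ such that no play of $\mathcal A_{U,\tau}$ belongs to $\mathcal O(c,d)$. By Lemma 1(b), no point of $P(\mathcal A_{U,\tau})$ has $x'\le c$ and $y'\ge d$. That is, $D_c(U,\tau)<d$. Lemma 1(a), applied to $\pi$, gives $(x,y)\in P(\mathcal A_U)$ with $x>c$ and $y\ge d$. This proves (2).

*From 3 to 1.* Let $(U,\tau)$ and $(x,y)$ satisfy (2), and choose $d$ with $D_c(U,\tau)<d<y$. The set

$$Q=\{(x',y')\in P(\mathcal A_{U,\tau})\mid y'\ge d\}$$

is compact, and all its points have $x'>c$. So there is $c'$ with $c<c'\le x$ such that $x'\ge c'$ throughout $Q$.

By Lemma 1(b), some play $\pi$ of $\mathcal A_U$ from $v$ has payoffs $(x,y)$. Let $\sigma_0$ follow $\pi$ as long as the history is a prefix of $\pi$. On all other histories it plays $\tau$, extended arbitrarily outside $U$.

Consider $\pi'\in\mathsf{Out}_v(\sigma_0)$ with $\underline{\mathsf{MP}}_1(\pi')\ge d$. If $\pi'=\pi$, Player 0 receives $x\ge c'$. Otherwise $\pi'$ leaves $\pi$ at a vertex of $U\cap V_1$, and from there on it is a play of $\mathcal A_{U,\tau}$. By Lemma 1(a), $\underline{\mathsf{MP}}_0(\pi')$ is the first coordinate of a point of $Q$, so it is again at least $c'$.

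Finally, take $\epsilon=s_v(\sigma_0)-d\ge y-d>0$. By (BR), $\epsilon$-best responses exist, and their outcomes from $v$ are exactly the plays $\pi'$ just considered. Hence $\mathsf{ASV}(\sigma_0)(v)\ge c'>c$. ∎

**Example 4** (the game of [6, Fig. 2]). Let $V_1=\{v_0\}$ and $V_0=\{v_1,v_2\}$. The edges $v_0v_1$ and $v_1v_0$ have weight $(1,1)$, and the loop at $v_1$ has weight $(0,2)$. The edge $v_0v_2$ and the loop at $v_2$ have weight $(0,1)$.

Take $U=V$ and $\tau(v_1)=v_0$. Then $P(\mathcal A_{U,\tau})=\{(1,1),(0,1)\}$, while $P(\mathcal A_U)$ contains $(1-t,1+t)$ for all $t\in[0,1]$. This one plan is a certificate for every $c<1$. Since $w_0\le1$, we get $\mathsf{ASV}(v_0)=1$.

No strategy $\sigma_0$ attains this value. Let $s=s_{v_0}(\sigma_0)\ge1$. If $s=1$, moving to $v_2$ is optimal for Player 1 and gives Player 0 the payoff $0$. If $s>1$, every nonempty $\mathsf{BR}_1^\epsilon(\sigma_0)$ produces a play with $\underline{\mathsf{MP}}_1\ge(1+s)/2$. As $w_0+w_1\le2$, this play gives Player 0 at most $(3-s)/2<1$.

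**NP membership.** A certificate contains no numbers, so there is no small-witness property to prove.

**Theorem 5.** *Given an arena, a vertex $v$ and $c\in\mathbb Q$, deciding whether $\mathsf{ASV}(v)>c$ is in NP.*

*Proof.* Guess $(U,\tau)$ and check that it is a plan for $v$. We test (2) by linear programs whose variables are the values of a circulation.

For each SCC $S$ of $\mathcal A_{U,\tau}$, maximize $y'$ subject to $(x',y')\in P(S)$ and $x'\le c$. The largest optimum is $D=D_c(U,\tau)$, with $D=-\infty$ if all these programs are infeasible.

Then, for each SCC $S$ of $\mathcal A_U$, maximize an additional variable $t$ subject to

$$(x,y)\in P(S),\qquad x\ge c+t,\qquad y\ge D+t,$$

omitting the last constraint if $D=-\infty$. Condition (2) holds exactly when one of these optima is positive. There are at most $2|V|$ programs, each of polynomial size, and Theorem 3 gives correctness. ∎

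**Computing the ASV.** Condition (2) is also a formula of linear arithmetic in the variable $c$.

**Theorem 6.** *Given an arena and a vertex $v$, one can construct a formula $\rho_v(z)$ of $\langle\mathbb R,+,\le\rangle$ whose only solution is $\mathsf{ASV}(v)$, and compute this value from it.*

*Proof.* For a subgraph $H$, the definition of $P(H)$ is a formula $\Phi_H(x,y)$ of this theory: a disjunction over the SCCs, with one existential variable per edge. Let $\theta(c)$ be the disjunction, over the finitely many plans $(U,\tau)$ for $v$, of

$$\exists x,y\ \Big(\Phi_{\mathcal A_U}(x,y)\ \wedge\ x>c\ \wedge\ \forall x',y'\ \big((\Phi_{\mathcal A_{U,\tau}}(x',y')\wedge x'\le c)\rightarrow y'<y\big)\Big).$$

By Theorem 3, $\theta(c)$ holds exactly when $c<\mathsf{ASV}(v)$. So we may take

$$\rho_v(z)\ \equiv\ \forall c\ \big(\theta(c)\leftrightarrow c<z\big).$$

Quantifier elimination turns $\rho_v$ into a Boolean combination of comparisons of $z$ with rational constants. Its unique solution must be one of these constants, and we find it by testing them. ∎

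## Appendix: the size of the value

The following bound strengthens Theorem 6 and makes quantifier elimination unnecessary. Let $n=|V|$, and let $W\ge1$ be an integer bounding the absolute values of the weights.

**Proposition 7.** *The value $\mathsf{ASV}(v)$ is a rational number with denominator at most $N=8n^4W^2$. It can be computed in polynomial time with $O(\log(nW)+1)$ queries to an NP oracle.*

*Proof.* By the cycle decomposition in the proof of Lemma 1, $P(S)$ is the convex hull of the means $w(\gamma)/|\gamma|$ of the simple cycles of $S$. Each mean has the form $(a/\ell,b/\ell)$, with integers $1\le\ell\le n$ and $|a|,|b|\le nW$.

Let $\mathcal L$ consist of the lines joining two distinct means of simple cycles of $\mathcal A$, together with the horizontal and vertical lines through these means. A line of the first kind has equation

$$(b\ell'-b'\ell)\,x+(a'\ell-a\ell')\,y=a'b-ab'.$$

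So every line of $\mathcal L$ has an integer equation whose coefficients of $x$ and $y$ are at most $2n^2W$ in absolute value. By Cramer's rule, the crossing point of two such lines has coordinates with denominator at most $N$.

For a plan $(U,\tau)$, define the following set, where $+$ denotes Minkowski sum:

$$Z_{U,\tau}=\Big(P(\mathcal A_U)+(-\infty,0)^2\Big)\setminus\Big(P(\mathcal A_{U,\tau})+[0,\infty)\times(-\infty,0]\Big).$$

A pair $(c,d)$ belongs to $Z_{U,\tau}$ exactly when $d>D_c(U,\tau)$ and some $(x,y)\in P(\mathcal A_U)$ has $x>c$ and $y>d$. By Theorem 3, $\mathsf{ASV}(v)$ is therefore the supremum of the first coordinate on $Z=\bigcup_{(U,\tau)}Z_{U,\tau}$.

The sum of a nonempty $P(S)$ and either quadrant is an open or closed convex polygonal region whose sides lie on lines of $\mathcal L$. Hence $Z$ is a finite union of cells, of dimension 0, 1 or 2, of the arrangement $\mathcal L$. The closure of such a cell is a polyhedron that contains no full line, since $\mathcal L$ has both a horizontal and a vertical line. The first coordinate is bounded above on this polyhedron, so its maximum is attained at a vertex, which is a crossing point of two lines of $\mathcal L$. This proves the bound on the denominator.

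The value lies in $[-W,W]$. Binary search using Theorem 5 locates it in an interval of length less than $1/N^2$ within the stated number of queries. This interval contains only one rational with denominator at most $N$, and the continued fraction algorithm recovers it in polynomial time [9, Chapter 6]. ∎
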